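# Nuclearity and the approximation property for Fell bundles over étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reduced C\*-algebra of a Fell bundle over a Hausdorff étale groupoid is nuclear if and only if the algebra over the unit space is nuclear and the bundle has Exel's approximation property. Without any nuclearity assumption, we show that this property is equivalent to all the Fourier and Fourier–Stieltjes approximation properties of Buss, Kwaśniewski, McKee and Skalski. We also extend their characterisation of completely positive multipliers from twisted actions to arbitrary Fell bundles. The results answer two questions of these authors and three questions of Kranz.

## 1. Introduction

Throughout, $G$ is a locally compact Hausdorff étale groupoid with unit space $X$, and $G^x=r^{-1}(x)$, $G_x=s^{-1}(x)$. We fix an upper semicontinuous Fell bundle $\mathcal A$ over $G$ and put $A=C_0(X,\mathcal A)$. We assume no countability, separability or saturation. "Completely positive" is abbreviated to cp.

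A *multiplier* $T:\mathcal A\to\mathcal B$ between Fell bundles over $G$ is a family of bounded linear maps $T_g:\mathcal A_g\to\mathcal B_g$ such that $m_T(a)(g)=T_g(a(g))$ maps $C_c(\mathcal A)$ into $C_c(\mathcal B)$. It is *positive definite* if
$$\sum_{i,j}b_i^*\,T_{g_ig_j^{-1}}(a_ia_j^*)\,b_j\ge0$$
for all $x\in X$, $g_1,\dots,g_n\in G_x$ (repetitions allowed), $a_i\in\mathcal A_{g_i}$ and $b_i\in\mathcal B_{g_i}$.

Let $C_c(r^*\mathcal A)$ be the space of continuous compactly supported functions $\xi$ on $G$ with $\xi(h)\in\mathcal A_{r(h)}$. Each such $\xi$ defines a multiplier
$$T^\xi_g(b)=\sum_{h\in G^{r(g)}}\xi(h)^*\,b\,\xi(g^{-1}h).$$
The bundle has *Exel's approximation property* (AP) if there is a net $(\xi_i)$ in $C_c(r^*\mathcal A)$ with
$$\sup_{i,x}\Big\|\sum_{h\in G^x}\xi_i(h)^*\xi_i(h)\Big\|<\infty\tag{1.1}$$
such that $m_{T^{\xi_i}}(a)\to a$ uniformly for every $a\in C_c(\mathcal A)$.

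### Previous results

Buss, Kwaśniewski, McKee and Skalski [BKMS] study the bundles that come from twisted actions. Their core result, Theorem 8.5, identifies strict bounded positive definite multipliers with strict cp multipliers of the reduced or full crossed products, and with diagonal coefficients of equivariant correspondences. They introduce four approximation properties and show that
$$\text{AP}\Rightarrow\text{positive Fourier AP}\Rightarrow\left\{\begin{array}{c}\text{Fourier AP}\\ \text{positive Fourier–Stieltjes AP}\end{array}\right\}\Rightarrow\text{Fourier–Stieltjes AP}.\tag{1.2}$$
The last property, together with nuclearity of $A$, implies nuclearity of the crossed product [BKMS, Theorem 10.16]. Their converse, Theorem 11.7, requires $G$ to be discrete and yields only the positive Fourier–Stieltjes AP. They ask which implications can be reversed, and whether nuclearity implies any of these properties in general (Questions 12.5 and 12.6).

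Kranz [K1] and Buss–Martínez [BM] showed that the AP and nuclearity of $A$ imply nuclearity of $C_r^*(\mathcal A)$. For actions of second countable groupoids on separable algebras, Kranz characterised nuclearity by *measurewise amenability*, which follows from the AP. He asked three questions:

- Does measurewise amenability imply the AP?
- Does nuclearity imply the AP?
- Is the AP invariant under equivalence of Fell bundles?

Positive answers are known for groupoids without coefficients [ADR] (see also [T] for line bundles) and for Fell bundles over discrete groups [ABF, BEW, OS]. For Fell bundles over groups, Buss and Ferraro [BF] proved that the Bédos–Conti approximation property is equivalent to the AP. Kranz [K2] recently proved that measurewise and topological amenability agree for σ-compact locally compact groupoids with Haar system, again without coefficients.

### New results

First we extend the equivalence of the first three conditions of [BKMS, Theorem 8.5] to all Fell bundles. For discrete groups, compare [BFS, Appendix A] and [BC].

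**Theorem 1.** *For a multiplier $T:\mathcal A\to\mathcal B$ the following are equivalent.*

- (a) *$T$ is positive definite and $\sup_{x\in X}\|T_x\|<\infty$.*
- (b) *$m_T$ extends to a cp map $C^*(\mathcal A)\to C^*(\mathcal B)$.*
- (c) *$m_T$ extends to a cp map $C_r^*(\mathcal A)\to C_r^*(\mathcal B)$.*

*Both extensions then have norm $\sup_x\|T_x\|$.*

Let $B$ be either $C_r^*(\mathcal A)$ or $C^*(\mathcal A)$. A map $\Phi:B\to B$ has *compactly supported range* if $\Phi(B)$ consists of continuous sections supported in one compact subset of $G$. A net $(\Phi_i)$ is *uniformly decomposable* if $\Phi_i=\sum_{k=0}^3\mathrm i^k\Phi_{i,k}$ with cp maps $\Phi_{i,k}$ of uniformly bounded norm. Our main result is the following.

**Theorem 2.** *The following are equivalent.*

1. *$\mathcal A$ has the AP with the supremum in (1.1) at most $1$.*
2. *$\mathcal A$ has the AP.*
3. *There is a net of compactly supported positive definite multipliers $T_i$ of $\mathcal A$ with $\sup_{i,x}\|(T_i)_x\|<\infty$ and $m_{T_i}(a)\to a$ uniformly for all $a\in C_c(\mathcal A)$.*
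4. *The identity of $B$ is the pointwise norm limit of a uniformly decomposable net of maps with compactly supported ranges.*
5. *There are Hilbert $A$-modules $\mathcal F_i$, \*-homomorphisms $B\to\mathcal L(\mathcal F_i)$, and vectors $\eta_i\in\mathcal F_i\otimes_AB$ with $\|\eta_i\|\le1$, such that $\langle\eta_i,y\eta_i\rangle\to y$ in norm for all $y\in B$.*
6. *$\mathcal A$ satisfies the central Reiter condition defined in Section 2.*

The maps in (4) need not be positive or fibre preserving. Condition (5) shows that the AP depends only on the inclusion $A\subseteq B$.

**Theorem 3.** *The following are equivalent: $C_r^*(\mathcal A)$ is nuclear; $C^*(\mathcal A)$ is nuclear; $A$ is nuclear and $\mathcal A$ has the AP.*

**Corollary 4.**

- (a) *For every twisted action of $G$, the five properties in (1.2) are equivalent.*
- (b) *The AP is invariant under equivalence of separable saturated Fell bundles over second countable Hausdorff étale groupoids.*
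- (c) *An action of a second countable Hausdorff étale groupoid on a separable C\*-algebra is measurewise amenable if and only if its Fell bundle has the AP.*

This answers all five questions above. The diagram in [BKMS, Remark 10.15] has two further arrows, one from strong amenability and one to weak containment. The examples of Suzuki [S] and Willett [W] show that these cannot be reversed.

The main difficulty is (6)⇒(1). Passing from weak to norm approximation requires convex combinations, and $T^\xi$ is not affine in $\xi$. Over an infinite group one can right-translate finitely many functions $\xi$ until their supports are disjoint (cf. [OS]). A groupoid has no such translations, and its fibres may be finite at some points and infinite at others.

We replace translation by right convolution with scalar kernels. Lemma 6.1 gives error bounds that are uniform over all kernels. Lemma 6.2 gives kernels with disjoint supports where the fibres are large, and an exactly invariant scalar function that supplies the missing mass elsewhere.

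## 2. Notation and the central Reiter condition

We write $|b|=(b^*b)^{1/2}$, and $1$ denotes the unit of a unitisation where necessary. A section is *elementary* if it belongs to $C_c(U,\mathcal A)$ for an open bisection $U$. We use the following standard facts.

- Elementary sections span $C_c(\mathcal A)$. On $C_0(U,\mathcal A)$, both C\*-norms equal the supremum norm.
- The continuous sections supported in a fixed compact set form a closed subspace of $B$, on which the norm is equivalent to the supremum norm.
- $A$ contains an approximate unit for $B$. Restriction to $X$ is a conditional expectation $E:B\to A$, which is faithful if $B=C_r^*(\mathcal A)$.
- A compact subset of $G$ meets the fibres $G^x$ in boundedly many points.

Put
$$\Sigma f(x)=\sum_{h\in G^x}f(h),\qquad (f*p)(k)=\sum_{h\in G^{r(k)}}f(h)\,p(h^{-1}k).$$
A *kernel* is a function $p\in C_c(G)$ with $p\ge0$ and $\Sigma p\le1$. A *density* is an $f\in C_c(r^*\mathcal A)$ with $f\ge0$ and $\Sigma f\le1$. If $f$ is a density and $p$ is a kernel, then $f*p$ is a density.

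Let $M=A^{**}\subseteq B^{**}$ and let $Z$ be the centre of $M$. Functions in $C_0(X)$ act as elements of $Z$.

**Lemma 2.1.** *For every elementary $a$ there are a projection $e_a\in Z$ with $ae_a=a$ and a normal surjective \*-homomorphism $\theta_a:Z\to Ze_a$ with $za=a\theta_a(z)$. Consequently*
$$|za-az'|=|a|\,|\theta_a(z)-z'|\qquad(z,z'\in Z).\tag{2.1}$$

*Proof.* Let $a=v|a|$ be the polar decomposition in $B^{**}$. Since $a^*Aa\subseteq A$ and $aAa^*\subseteq A$, we have $v^*Mv\subseteq M$ and $vMv^*\subseteq M$. Thus $y\mapsto v^*yv$ is an isomorphism between the corners of $M$ given by $vv^*$ and $v^*v$. It maps the centre $Zvv^*$ onto the centre $Zv^*v$.

Let $e_a$ be the central support of $v^*v$ in $M$. Define $\theta_a(z)\in Ze_a$ by $\theta_a(z)v^*v=v^*zv$. Then $zv=v\theta_a(z)$, and the claims follow. ∎

A *central density* is a map $\zeta:C_b(G)\to Z$ of the form
$$\zeta(\psi)=\sum_{j=1}^n\Sigma(\psi\phi_j)\,z_j,\qquad \phi_j\text{ kernels},\quad z_j\in Z_+,\quad\sum_jz_j\le1.\tag{2.2}$$

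Let $a$ be elementary. A pair $\psi,\psi'\in C_b(G)$ is *$a$-matched* if $\psi(gh)=\psi'(h)$ for all $g\in\operatorname{supp}a$ and $h\in G^{s(g)}$. An *$a$-family* is a finite family of $a$-matched pairs $(\psi_l,\psi_l')$ of nonnegative functions with $\sum_l\psi_l\le1$ and $\sum_l\psi_l'\le1$. For a positive $\omega\in A^*$ put
$$\partial_{a,\omega}(\zeta)=\sup\sum_l\omega\big(|\zeta(\psi_l)a-a\zeta(\psi_l')|\big),$$
where the supremum runs over all $a$-families. This is a total variation distance between $\zeta$ and its translate by $a$.

The **central Reiter condition** is the following. For every positive $\omega\in A^*$, every finite set $S$ of elementary sections and every $\delta>0$, there is a central density $\zeta$ with
$$\omega(1-\zeta(1))<\delta,\qquad\partial_{a,\omega}(\zeta)<\delta\quad(a\in S).$$

## 3. Proof of Theorem 1

By [BKMS, Lemma 8.3], which is proved for arbitrary Fell bundles, each of (b) and (c) implies (a) and the norm formula. So assume (a) and put $C=\sup_x\|T_x\|$.

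**Step 1: positivity on matrices over the fibres.** For $\mathbf g\in(G_x)^n$, let $M_{\mathbf g}(\mathcal B)$ consist of the matrices $[b_{ij}]$ with $b_{ij}\in\mathcal B_{g_ig_j^{-1}}$, as in [BFS]. This is a closed \*-subalgebra of the matrices over the reduced algebra of $\mathcal B$, with $G$ made discrete. We claim that the entrywise map $T:M_{\mathbf g}(\mathcal A)\to M_{\mathbf g}(\mathcal B)$ is positive.

Let $y\ge0$, and let $\pi$ be an irreducible representation of $M_{\mathbf g}(\mathcal B)$. Let $e_k$ be the diagonal multiplier projections and $J=\{k:\pi(e_k)\ne0\}$. To prove $\pi(T(y))\ge0$ we may assume that $y$ is supported in $J\times J$. With $c=y^{1/2}$ we have $y=\sum_{k\in J}y^{(k)}$, where $y^{(k)}=[c_{ik}c_{jk}^*]$.

Positive definiteness for the tuple $(g_ig_k^{-1})_i$ gives $b^*T(y^{(k)})b\ge0$ for all $b\in M_{\mathbf g}(\mathcal B)e_k$. If $v\ne0$ lies in the range of $\pi(e_k)$, then the vectors $\pi(b)v$ are dense. Hence $\pi(T(y^{(k)}))\ge0$, which proves the claim.

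Applying the claim to $\begin{pmatrix}|a^*|&a\\a^*&|a|\end{pmatrix}$ with $a\in\mathcal A_g$ gives $\|T_g\|\le C$ for all $g\in G$.

**Step 2: positivity on matrices of sections.** We claim that $[m_T(a_ia_j^*)]\ge0$ in $M_n(C^*(\mathcal B))$ for all $a_1,\dots,a_n\in C_c(\mathcal A)$. By splitting the $a_i$ we may assume that $a_i\in C_c(U_i,\mathcal A)$ for open bisections $U_i$. The matrix then lies in the C\*-subalgebra
$$\{[b_{ij}]:b_{ij}\in C_0(U_iU_j^{-1},\mathcal B)\},$$
on which the regular representation is faithful.

It therefore suffices to test positivity on finitely supported vectors $\beta_i\in\bigoplus_{k\in G_x}\mathcal B_k$. The resulting inner product is
$$\sum_{h\in G^x}\ \sum_{i,j}\sum_{k,l\in G_x}\beta_i(k)^*\,T_{kl^{-1}}\big(a_i(kh)a_j(lh)^*\big)\,\beta_j(l).$$
For each $h$ the inner sum is positive by Step 1.

**Step 3: dilation.** Represent $C^*(\mathcal B)$ faithfully on $H$. By Step 2, the form $\langle a\otimes v,b\otimes w\rangle=\langle v,m_T(a^*b)w\rangle$ on $C_c(\mathcal A)\odot H$ is positive. Left multiplication by an elementary $a$ is bounded, because $(\|a\|^2-a^*a)^{1/2}$ multiplies $C_c(\mathcal A)$ into itself. We obtain a representation $\rho$ of $C^*(\mathcal A)$.

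For a positive contraction $e\in C_c(X,\mathcal A)$ put $V_ev=e\otimes v$. Then $\|V_e\|^2\le C$ and $m_T(eae)=V_e^*\rho(a)V_e$. Along an approximate unit, $m_T(eae)\to m_T(a)$ because $\|T_g\|\le C$. This proves (b).

Finally, the kernel of the regular representation is $\{y:E(y^*y)=0\}$. By the Schwarz inequality,
$$E\big(m_T(y)^*m_T(y)\big)\le C\,E\big(m_T(y^*y)\big)=C\,m_T\big(E(y^*y)\big).$$
Hence $m_T$ descends to the reduced algebras, which proves (c). ∎

## 4. The implications (1)⇒(2)⇒(3)⇒(4)⇒(5)

The implication (1)⇒(2) is trivial. The multiplier $T^\xi$ has compact support and satisfies $\|T^\xi_x\|\le\|\Sigma(\xi^*\xi)(x)\|$. It is positive definite because
$$\sum_{i,j}b_i^*T^\xi_{g_ig_j^{-1}}(a_ia_j^*)b_j=\sum_{h\in G^x}\Big|\sum_ja_j^*\xi(g_jh)b_j\Big|^2.$$
This gives (2)⇒(3). Theorem 1 gives (3)⇒(4).

**Proof of (4)⇒(5).** We adapt the Choi–Effros and Kirchberg duality argument for nuclearity (see [BO, §3.8]).

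Let $\mathcal C$ be the set of maps $y\mapsto\langle\eta,y\eta\rangle$ with $\eta\in\mathcal F\otimes_AB$, where $\mathcal F$ is any Hilbert $A$-module with a left $B$-action. Direct sums show that $\mathcal C$ is a convex cone.

Fix a positive functional on $B$ with GNS triple $(\pi,H,\Omega)$, and put $D=\pi(B)'$. The algebra $B\otimes_{\max}D$ acts on $H$ and on each $\mathcal F\otimes_AH$ by
$$\mu(y\otimes d)=\pi(y)d,\qquad\sigma_{\mathcal F}(y\otimes d)(\xi\otimes v)=y\xi\otimes dv.$$
Let $J=\bigcap_{\mathcal F}\ker\sigma_{\mathcal F}$. We will show that $\mu(J)=0$.

Call a linear combination $\Phi$ of cp maps $B\to B$ *admissible* if $\mu((\Phi\otimes\mathrm{id})(J))=0$. Admissible maps form a vector space that is stable under $\Phi\mapsto b\Phi(\cdot)$ for $b\in B$. Among linear combinations of cp maps, admissibility passes to pointwise limits of nets with $\sup_i\|\Phi_i\otimes\mathrm{id}\|<\infty$.

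*Every cp map $\phi:B\to A$ is admissible.* Let $\mathcal F=B\otimes_\phi A$ be its KSGNS module. For a positive contraction $e\in A$ put $V v=(e\otimes e)\otimes v$ and $\phi_e(y)=e\phi(eye)e$. Then $\mu\circ(\phi_e\otimes\mathrm{id})=V^*\sigma_{\mathcal F}(\cdot)V$, so $\phi_e$ is admissible. Now let $e$ run through an approximate unit.

By polarisation, $y\mapsto bE(c^*\Phi(y))$ is therefore admissible whenever $b,c\in B$ and $\Phi$ is a linear combination of cp maps.

*Every such $\Phi$ with compactly supported range is admissible.* Let the range be supported in the compact set $K$. Choose $\psi_1,\dots,\psi_m\in C_c(G,[0,1])$, each supported in an open bisection, with sum $1$ on $K$. Given sections $y_1,\dots,y_n$ supported in $K$ and $\delta>0$, put
$$c_{lk}=\psi_ly_k,\qquad h_l=\sum_kc_{lk}c_{lk}^*\in A,\qquad b_{lk}=(h_l+\delta)^{-1/2}c_{lk},$$
where multiplication by $\psi_l$ is pointwise. Define
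$$P(y)=\sum_{l,k}(\psi_lb_{lk})\,E(b_{lk}^*y).$$
For $y\in C_c(\mathcal A)$ we have $P(y)=\sum_lh_l(h_l+\delta)^{-1}(\psi_ly)$. Hence $\|P(y_k)-y_k\|\le m\sqrt\delta$.

For each $l$, the rows $(b_{lk})_k$ and $(\psi_lb_{lk})_k$ are contractions, and $E\otimes\mathrm{id}$ is completely contractive. So $\|P\otimes\mathrm{id}\|\le m$. Thus $\Phi$ is a limit, of the permitted kind, of the admissible maps $P\circ\Phi$.

By (4), the identity is now admissible. That is, $\mu(J)=0$.

It follows that the positive functional $\langle\Omega,\mu(\cdot)\Omega\rangle$ is a weak\* limit of finite sums of vector functionals of the $\sigma_{\mathcal F}$. By taking direct sums we may use single vectors. By density we may take them of the form $\eta\otimes\Omega$ with $\eta\in\mathcal F\otimes_AB$. So there is a net $(\Psi_j)$ in $\mathcal C$ with
$$\langle\Omega,\pi(\Psi_j(y))d\Omega\rangle\to\langle\Omega,\pi(y)d\Omega\rangle\qquad(y\in B,\ d\in D).$$
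Any finitely many elements of $B^*$ have the form $\langle\Omega,\pi(\cdot)d\Omega\rangle$ for one suitable GNS triple. Hence the identity lies in the point-weak closure of $\mathcal C$. By convexity it lies in the point-norm closure.

It remains to normalise. Given finitely many $y\in B$, choose a positive contraction $e$ with $eye$ close to $y$. Choose $\eta$ whose map nearly fixes $e^2$ and each $eye$. Then $\langle e\eta,ye\eta\rangle$ is close to $y$, and $\|e\eta\|^2$ is close to $\|e^2\|\le1$. A small rescaling of $e\eta$ gives (5). ∎

## 5. The implication (5)⇒(6)

We may assume that each $\eta_i$ is a finite sum $\sum_k\xi_k\otimes b_k$ with $b_k\in C_c(\mathcal A)$. Put $\Psi_i(y)=\langle\eta_i,y\eta_i\rangle$ and $\beta_i(y)=\|y\eta_i-\eta_iy\|$. Since
$$\langle y\eta_i-\eta_iy,\,y\eta_i-\eta_iy\rangle\le\Psi_i(y^*y)-\Psi_i(y^*)y-y^*\Psi_i(y)+y^*y,$$
we have $\beta_i(y)\to0$ for all $y\in B$.

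**Step 1: densities with values in $A$.** This step follows the scalar argument in [BO, Theorem 5.6.18].

Let $L^2(\mathcal A)$ be the Hilbert $A$-module obtained from $B$ and $E$, and let $\iota:\mathcal F_i\otimes_AB\to\mathcal F_i\otimes_AL^2(\mathcal A)$ be the natural contraction. For $\psi\in C_b(G)$, multiplication by $g\mapsto\psi(g^{-1})$ on $L^2(\mathcal A)$ commutes with the left action of $A$. It therefore induces an operator $M_\psi$ on $\mathcal F_i\otimes_AL^2(\mathcal A)$, and $M_\psi$ commutes with the action of $B$ on the first factor.

The form $[\eta,\eta']_\psi=\langle\iota\eta,M_\psi\iota\eta'\rangle$ has norm at most $\|\psi\|_\infty$. It satisfies
$$[y\eta,\eta']_\psi=[\eta,y^*\eta']_\psi,\qquad[\eta c,\eta'c']_\psi=c^*[\eta,\eta']_\psi c'\qquad(y\in B,\ c,c'\in A).\tag{5.1}$$
Put $F_i(\psi)=[\eta_i,\eta_i]_\psi$. Then $F_i(\psi)=\Sigma(\psi f_i)$, where $f_i$ is the density
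$$f_i(h)=\sum_{k,l}b_k(h^{-1})^*\,\langle\xi_k,\xi_l\rangle(s(h))\,b_l(h^{-1}).$$

For $c\in A$ we have $F_i(1)c=E\langle\eta_i,\eta_ic\rangle\to c$. Thus $F_i(1)\to1$ weak\* in $M$. By (5.1),
$$\|F_i(\psi)c-cF_i(\psi)\|\le\|\psi\|_\infty\big(\beta_i(c)+\beta_i(c^*)\big).\tag{5.2}$$

Let $a$ be elementary. Replacing $\eta_i$ by $\eta_ia$ replaces $f_i(h)$ by $a(g)^*f_i(gh)a(g)$, where $g\in\operatorname{supp}a$ and $s(g)=r(h)$, and by $0$ if there is no such $g$. So for an $a$-matched pair, $a^*F_i(\psi)a=[\eta_ia,\eta_ia]_{\psi'}$. Compare this first with $[a\eta_i,a\eta_i]_{\psi'}=[\eta_i,a^*a\eta_i]_{\psi'}$ and then with $[\eta_i,\eta_ia^*a]_{\psi'}$. We get
$$\|a^*F_i(\psi)a-F_i(\psi')a^*a\|\le\|\psi'\|_\infty\big(2\|a\|\beta_i(a)+\beta_i(a^*a)\big).\tag{5.3}$$

**Step 2: passing to the centre.** There is a normal conditional expectation $\mathcal E:M\to Z$, not necessarily faithful. Indeed, in a faithful normal representation the type I algebra $Z'$ has an abelian projection $e$ of central support $1$, and $eye=\mathcal E(y)e$ defines $\mathcal E$.

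Put $\zeta_i=\mathcal E\circ F_i$. Then $\zeta_i(1)\to1$ weak\*.

To see that $\zeta_i$ is a central density, take a finite partition of unity $\chi_j\in C_c(U_j)$ on $\operatorname{supp}f_i$, with $U_j$ open bisections. Choose $\phi_j\in C_c(U_j,[0,1])$ equal to $1$ on $\operatorname{supp}\chi_j$. Then $f_i=\sum_j\phi_j\,(F_i(\chi_j)\circ r)$. Hence (2.2) holds with $z_j=\zeta_i(\chi_j)$.

Fix $a$ and $\omega$, and write $\theta=\theta_a$. Choose an arbitrary $a$-family $(\psi_l,\psi_l')$ for each $i$. To prove $\partial_{a,\omega}(\zeta_i)\to0$, it suffices to show that
$$d_i:=\sum_l|\zeta_i(\psi_l)a-a\zeta_i(\psi_l')|\to0\quad\text{weak*}.$$

Let $w_l=e_a\operatorname{sign}\big(\theta(\zeta_i(\psi_l))-\zeta_i(\psi_l')\big)$. Choose self-adjoint contractions $\tilde w_l\in Z$ with $\theta(\tilde w_l)=w_l$, and put
$$R_i=\sum_l\tilde w_lF_i(\psi_l),\qquad R_i'=\sum_lw_lF_i(\psi_l').$$
By (2.1),
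$$d_i=|a|\,\big(\theta(\mathcal E(R_i))-\mathcal E(R_i')\big).\tag{5.4}$$
Since $\tilde w_la=aw_l$, we also have
$$a^*R_ia-R_i'a^*a=\sum_lw_l\big(a^*F_i(\psi_l)a-F_i(\psi_l')a^*a\big).$$

In any irreducible representation of the C\*-algebra $M$, self-adjoint central contractions become scalars $t_l\in[-1,1]$. For such scalars, $(\sum_lt_l\psi_l,\sum_lt_l\psi_l')$ is an $a$-matched pair of functions of norm at most $1$. Therefore $\|R_i\|,\|R_i'\|\le1$. In the same way, (5.2) shows that $R_i$ and $R_i'$ asymptotically commute in norm with each element of $A$, and (5.3) shows that $\|a^*R_ia-R_i'a^*a\|\to0$.

Every subnet has a further subnet along which $R_i\to R$ and $R_i'\to R'$ weak\*. Then $R,R'\in Z$, and
$$a^*a\,(\theta(R)-R')=a^*Ra-R'a^*a=0.$$
By (5.4) and normality, $d_i\to|a|(\theta(R)-R')=0$ along this subnet. This proves (6). ∎

## 6. The implication (6)⇒(1)

Assume (6). Fix $\varepsilon>0$ and a finite set $S$ of elementary sections of norm at most $1$. For a density $f$, $a\in S$ and $g\in\operatorname{supp}a$, put
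$$\Delta_a(f)(g)=\sum_{h\in G^{r(g)}}\big|f(h)^{1/2}a(g)-a(g)f(g^{-1}h)^{1/2}\big|^2\in\mathcal A_{s(g)}.$$
Let $W$ be the set of $w\in A_+$ for which there is a density $f$ such that
$$a^*(1-\Sigma f)a\le w,\qquad\Delta_a(f*p)(g)\le w(s(g))+\varepsilon1\tag{6.1}$$
for all $a\in S$, all $g\in\operatorname{supp}a$ and **all kernels $p$**.

**Lemma 6.1.** *For every positive $\omega\in A^*$ we have $\inf_{w\in W}\omega(w)=0$.*

*Proof.* Let $\delta>0$. Apply (6) to $\omega+\sum_{a\in S}\omega(a^*\cdot a)$ to get a central density $\zeta$, with data $(\phi_j,z_j)_{j=1}^n$ as in (2.2).

Kaplansky's density theorem, applied to the column $(z_j^{1/2})_j$, gives a net of tuples $c=(c_j)\in A_+^n$ with $\sum_jc_j\le1$ and $c_j\to z_j$ σ-strongly. Each $f_c=\sum_j\phi_j\,(c_j\circ r)$ is a density. All limits below are taken along this net. We use that continuous functional calculus is σ-strongly continuous on bounded sets of self-adjoint elements.

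Fix $a\in S$. For $v=(\alpha,\beta)\in\mathbb R_+^n\times\mathbb R_+^n$ write $\alpha\cdot c=\sum_j\alpha_jc_j$, and define elements of $A_+$ by
$$D_c(v)=\big|(\alpha\cdot c)^{1/2}a-a(\beta\cdot c)^{1/2}\big|^2,\qquad L_c(v)=\big|(\alpha\cdot c)a-a(\beta\cdot c)\big|.$$
Both are positively homogeneous of degree one in $v$.

Define $D_z,L_z$ in the same way. By Lemma 2.1 they take values in the commutative algebra generated by $|a|$ and $Z$. The inequality $(\sqrt t-\sqrt{t'})^2\le|t-t'|$ and the triangle inequality then give
$$D_z\Big(\sum_kv_k\Big)\le L_z\Big(\sum_kv_k\Big)\le\sum_kL_z(v_k).\tag{6.2}$$

Let $C_0=\bigcup_j\operatorname{supp}\phi_j$ and $C=C_0\cup(\operatorname{supp}a)C_0$. Choose an integer $m\ge1$ with $|C\cap G^x|\le m$ for all $x$. On the compact set of tuples $\mathbf v=(v_1,\dots,v_m)$ with $\sum_k\|v_k\|_1=1$, consider
$$Q_c(\mathbf v)=D_c\Big(\sum_kv_k\Big)-\sum_kL_c(v_k).$$
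These functions are norm equicontinuous, uniformly in $c$, because $\|y^{1/2}-y'^{1/2}\|\le\|y-y'\|^{1/2}$ for positive $y,y'$. So there is a finite set $V$, independent of $c$, such that every value of $Q_c$ is within $\varepsilon/2n$ of a value on $V$.

Put $e_{c,a}=\sum_{\mathbf v\in V}Q_c(\mathbf v)_+\in A_+$. By (6.2), $e_{c,a}\to0$ σ-strongly. By homogeneity, for all $v_1,\dots,v_m$,
$$D_c\Big(\sum_kv_k\Big)\le\sum_kL_c(v_k)+\Big(\sum_k\|v_k\|_1\Big)\Big(e_{c,a}+\frac{\varepsilon}{2n}\Big).\tag{6.3}$$

Now let $p$ be any kernel and let $g\in\operatorname{supp}a$. For $h\in G^{r(g)}$ put
$$v_h=\big((\phi_j(h))_j,\ (\phi_j(g^{-1}h))_j\big).$$
At most $m$ of these vectors are nonzero, and $\sum_h\|v_h\|_1\le2n$. For $k\in G^{r(g)}$ we have
$$(f_c*p)(k)=\sum_hp(h^{-1}k)f_c(h),\qquad(f_c*p)(g^{-1}k)=\sum_hp(h^{-1}k)f_c(g^{-1}h).$$
Hence the term of $\Delta_a(f_c*p)(g)$ indexed by $k$ is $D_c\big(\sum_hp(h^{-1}k)v_h\big)$ evaluated at $s(g)$. Apply (6.3), sum over $k$, and use $\sum_kp(h^{-1}k)\le1$. This gives
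$$\Delta_a(f_c*p)(g)\le\sum_h\big|f_c(h)a(g)-a(g)f_c(g^{-1}h)\big|+2n\,e_{c,a}(s(g))+\varepsilon.\tag{6.4}$$

We next identify the sum on the right. Choose finitely many nonnegative $\psi_l\in C_c(G)$, each supported in an open bisection, with $\sum_l\psi_l\le1$ and with equality on $C$. Choose $u\in C_c(G,[0,1])$ supported in an open bisection and equal to $1$ on $\operatorname{supp}a$. Put $\psi_l'(h)=\sum_{\gamma\in G_{r(h)}}u(\gamma)\psi_l(\gamma h)$. Then $(\psi_l,\psi_l')$ is an $a$-family.

Each $\psi_l$ is nonzero at no more than one point of $G^{r(g)}$. So the sum in (6.4) is the value at $s(g)$ of
$$d_{c,a}=\sum_l\big|\Sigma(\psi_lf_c)\,a-a\,\Sigma(\psi_l'f_c)\big|\in A_+.$$
Moreover $\lim_c\omega(d_{c,a})\le\partial_{a,\omega}(\zeta)<\delta$.

Therefore
$$w_c=\sum_{a\in S}\big(a^*(1-\Sigma f_c)a+d_{c,a}+2n\,e_{c,a}\big)$$
belongs to $W$, and $\lim_c\omega(w_c)\le(|S|+1)\delta$. ∎

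The next lemma concerns only the groupoid.

**Lemma 6.2.** *Let $K=K^{-1}\subseteq G$ be compact and let $n\ge1$. There are kernels $p_1,\dots,p_n$ and a continuous function $q\ge0$ on $G$, supported in the union of $X$ and a compact set, such that:*

- (i) *$\Sigma q+\Sigma p_k=1$ on $X$ for every $k$;*
- (ii) *$q(gh)=q(h)$ for all $g\in K$ and $h\in G^{s(g)}$;*
- (iii) *the sets $K^2\operatorname{supp}p_k$ are pairwise disjoint.*

*Proof.* Choose $\phi_0\in C_c(G,[0,1])$ equal to $1$ on $K$. The function $\phi=\max(\phi_0,1_X)$ is continuous because $X$ is clopen. Put
$$\kappa_m(h)=\max\Big\{\min_j\phi(g_j):h=g_1\cdots g_m\Big\},\qquad\kappa=\sup_m\kappa_m.$$
The $\kappa_m$ increase with $m$, and each is supported in the union of $X$ and a compact set. For $N\ge1$, let $\sigma_N(x)$ be the $(N+1)$-st largest value of $\kappa_N$ on $G^x$, counted with multiplicity. Put $\sigma_N(x)=0$ if $|G^x|\le N$.

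*Continuity.* Let $L\subseteq G$ be compact. Since $G$ is Hausdorff and étale, each point of $X$ has a neighbourhood over which $X\cup L$ is covered by finitely many continuous sections of $r$ with disjoint images. The recursion
$$\kappa_{m+1}(h)=\max_{g\in G^{r(h)}}\min\big(\phi(g),\kappa_m(g^{-1}h)\big)$$
therefore shows that every $\kappa_m$ is continuous. The same local description shows that $\sigma_N$ is continuous. It vanishes off $r(\operatorname{supp}\phi_0)$. So $Y_N=\{\sigma_N\ge\frac12\}$ is compact, and $|G^x|>N$ for $x\in Y_N$.

*Invariance.* For $0\le t<1$ put
$$C_t^m(x)=\{h\in G^x:\kappa_m(h)>t\},\qquad C_t(x)=\{h\in G^x:\kappa(h)>t\}.$$
Starting from $\{x\}$, the sets $C_t^m(x)$ arise by repeated right multiplication by $\{\phi>t\}$. They therefore increase strictly until they stabilise. So either $|C_t^N(x)|>N$ or $C_t^N(x)=C_t(x)$. It follows that
$$\sigma_N(x)>t\iff|C_t(x)|>N,\qquad(\kappa-\sigma_N\circ r)_+=(\kappa_N-\sigma_N\circ r)_+.\tag{6.5}$$
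In particular the sets $Y_N$ decrease with $N$.

For $g\in K$ we have $\phi(g)=\phi(g^{-1})=1$, so $\kappa(gh)=\kappa(h)$ for $h\in G^{s(g)}$. By (6.5), $\sigma_N(r(g))=\sigma_N(s(g))$.

*Construction.* We choose kernels $p_k'$ and integers $N_k\ge1$ recursively. The set $L_k=K^4\bigcup_{j<k}\operatorname{supp}p_j'$ is compact. Choose $N_k$ with $|L_k\cap G^x|\le N_k$ for all $x$. Then $Y_{N_k}\subseteq r(G\setminus L_k)$.

By compactness there is a nonnegative $p\in C_c(G\setminus L_k)$ with $\Sigma p\ge1$ on $Y_{N_k}$. Put $p_k'=p/\max(1,\Sigma p\circ r)$. Then $\Sigma p_k'=1$ on $Y_{N_k}$, and the sets $K^2\operatorname{supp}p_k'$ are pairwise disjoint.

Let $N=\max_kN_k$ and put
$$q_0=2(\kappa-\sigma_N\circ r)_+,\qquad q=\frac{q_0}{\max(1,\Sigma q_0\circ r)},\qquad p_k=(1-\Sigma q\circ r)\,p_k'.$$
By (6.5), $q$ is continuous and has the required support. The invariance of $\kappa$ and $\sigma_N$ gives (ii), and (iii) holds by construction.

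If $x\notin Y_N$, then $q_0(x)=2(1-\sigma_N(x))>1$, so $\Sigma q(x)=1$. If $x\in Y_N$, then $\Sigma p_k'(x)=1$. In both cases (i) holds. ∎

**Proof of (1).** Any finitely many elements of $A^*$ are dominated in absolute value, on $A_+$, by one positive functional. So Lemma 6.1 shows that $0$ is in the weak closure of $W$. By Mazur's theorem there is a convex combination of elements $w_k\in W$ with
$$\Big\|\sum_{k=1}^n\lambda_kw_k\Big\|<\varepsilon.$$
Let $f_k$ be a density satisfying (6.1) for $w_k$.

Choose a compact set $K=K^{-1}$ that contains $r(K)$ and the supports of all $f_k$ and all $a\in S$. Take $q$ and $p_k$ from Lemma 6.2, and put $\tau=\Sigma q$. Define, with values in the unitisations of the $\mathcal A_{r(h)}$,
$$\xi(h)=\mathrm i\,q(h)^{1/2}\,1+\sum_k\lambda_k^{1/2}\,(f_k*p_k)(h)^{1/2}.$$

The summands indexed by $k$ are self-adjoint and have disjoint supports. The factor $\mathrm i$ cancels their cross terms with the scalar summand. Hence
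$$\xi^*\xi=q+\sum_k\lambda_k\,f_k*p_k.$$
By (ii), $\tau(r(h))=\tau(s(h))$ for $h\in K$. Together with (i), this gives $\Sigma(f_k*p_k)=(1-\tau)\Sigma f_k$. So $\rho=\Sigma(\xi^*\xi)$ satisfies
$$0\le1-\rho=(1-\tau)\sum_k\lambda_k(1-\Sigma f_k)\le\sum_k\lambda_k(1-\Sigma f_k).$$
For $a\in S$ and $g\in\operatorname{supp}a$, the first inequality in (6.1) now gives
$$\|a(g)-\rho(r(g))a(g)\|\le\sqrt\varepsilon.$$

Put $y_h=\xi(h)a(g)-a(g)\xi(g^{-1}h)$. The scalar terms cancel by (ii). The contribution of the index $k$ vanishes unless $h\in K^2\operatorname{supp}p_k$. So (iii) and (6.1) give
$$\sum_h|y_h|^2=\sum_k\lambda_k\,\Delta_a(f_k*p_k)(g)\le2\varepsilon.$$
By the Cauchy–Schwarz inequality and $\rho\le1$,
$$\big\|\rho(r(g))a(g)-T_g^\xi(a(g))\big\|=\Big\|\sum_h\xi(h)^*y_h\Big\|\le\sqrt{2\varepsilon}.$$

Finally, choose a positive contraction $e\in C_c(X,\mathcal A)$ with $\|eae-a\|<\varepsilon$ for $a\in S$, and put $\xi'(h)=\xi(h)e(r(h))$. Then $\xi'\in C_c(r^*\mathcal A)$ and $\Sigma(\xi'^*\xi')\le1$. Since $T_g^{\xi'}(b)=e(r(g))T_g^\xi(b)e(s(g))$, we obtain
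$$\sup_g\|T_g^{\xi'}(a(g))-a(g)\|\le\varepsilon+\sqrt\varepsilon+\sqrt{2\varepsilon}\qquad(a\in S).$$
As $S$ and $\varepsilon$ were arbitrary, (1) holds. This completes the proof of Theorem 2. ∎

## 7. Consequences

### Proof of Theorem 3

Let $B$ be the reduced or the full algebra.

Suppose $B$ is nuclear. Then $A=E(B)$ is nuclear. The identity of $B$ is a pointwise limit of maps $\beta\circ\alpha$ with cp contractions $\alpha:B\to M_n$ and $\beta:M_n\to B$. Write the Choi matrix of $\beta$ as $d^*d$ with $d\in M_n(B)$, and approximate the entries of $d$ by elements of $C_c(\mathcal A)$. This gives cp maps $\beta'$ arbitrarily close in norm to $\beta$, whose ranges are finite-dimensional subspaces of $C_c(\mathcal A)$. So (4) holds, and $\mathcal A$ has the AP.

Conversely, suppose $A$ is nuclear and $\mathcal A$ has the AP. In (5) take $\eta_i=\sum_{k=1}^n\xi_k\otimes b_k$. The cp contractions
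$$\Psi_i(y)=\sum_{k,l}b_k^*\langle\xi_k,y\xi_l\rangle b_l$$
factor by cp maps through the nuclear algebras $M_n(A)$. For any C\*-algebra $D$, the maps $\Psi_i\otimes\mathrm{id}$ therefore annihilate the kernel of $B\otimes_{\max}D\to B\otimes_{\min}D$. They converge pointwise to the identity, so this kernel is zero. ∎

### Proof of Corollary 4(a)

The Fourier–Stieltjes AP provides compactly supported multipliers $T_i$ that converge to the identity and are coefficients of equivariant correspondences with uniformly bounded vectors. By [BKMS, Theorem 7.13], the diagonal coefficient of a vector $\xi$ defines a cp map of norm $\|\xi\|^2$ on the crossed product. By polarisation the net $(m_{T_i})$ is uniformly decomposable. Hence (4) holds, and with it the AP. This closes the cycle (1.2). ∎

### Proof of Corollary 4(b)

Let $\mathcal A$ and $\mathcal B$ be equivalent. By [SW] there is a linking Fell bundle $\mathcal L$ over the linking groupoid, which is again Hausdorff and étale, with the following property. If $C=C_r^*(\mathcal L)$ and $p$ is the multiplier given by the indicator function of $X$, then $pCp=C_r^*(\mathcal A)$ and $(1-p)C(1-p)=C_r^*(\mathcal B)$ are full corners.

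Suppose $\mathcal A$ has the AP. By Theorems 1 and 2 there are cp contractions $\Phi_i\to\mathrm{id}$ on $pCp$ with compactly supported ranges. Since $p$ is full, $C$ has an approximate unit of contractions $u=\sum_kb_kb_k^*$ (finite sums) with $b_k\in C_c(\mathcal L)p$. The maps
$$y\mapsto\sum_{k,l}b_k\,\Phi_i(b_k^*yb_l)\,b_l^*$$
are cp contractions with compactly supported ranges, and they converge to $y\mapsto uyu$. So $\mathcal L$ satisfies (4). Compressing by $1-p$ shows that $\mathcal B$ satisfies (4). ∎

### Proof of Corollary 4(c)

We first state the definition in the form we use. A covariant representation $(\mu,\mathscr H,\pi,U)$ gives a measurable field $\mathscr N$ of von Neumann algebras, with an action $\alpha_g=\operatorname{Ad}U_g$, and an inclusion
$$N=\pi(A)''=L^\infty(X,\mathscr N)\subseteq\widehat N=L^\infty(G,r^*\mathscr N).$$
Functions $u\in C_c(G)$ act on $\widehat N$, preserving $N$, by
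$$(u\cdot l)(h)=\sum_{g\in G^{r(h)}}u(g)\,\alpha_g(l(g^{-1}h)).$$
The action is *measurewise amenable* if for every covariant representation there is a conditional expectation $P:\widehat N\to N$ that is equivariant, meaning $P(u\cdot l)=u\cdot P(l)$.

Kranz [K1] proved that the AP implies measurewise amenability. For the converse we verify (6), with $B=C^*(\mathcal A)$, by Day's convexity argument.

Given a positive $\omega\in A^*$, disintegrate the GNS representation of $\omega\circ E$ into a covariant representation by Renault's theorem (see [K1, §2]). Then $N$ is a direct summand of $M$ supporting $\omega$. The expectation $P$ maps the centre $L$ of $\widehat N$ onto the centre $Z_0\subseteq Z$ of $N$. Fix a faithful normal state $\nu$ on $Z_0$. Then $\nu\circ\Sigma$ is a faithful normal semifinite trace on $L$.

Let $\mathcal K\subseteq L$ be the convex set of finite sums $\zeta=\sum_j\phi_j(z_j\circ r)$, where the $\phi_j$ are kernels, $z_j\in(Z_0)_+$ and $\sum_jz_j\le1$. Put $P_\zeta(l)=\Sigma(\zeta l)$. On $C_b(G)$, the map $P_\zeta$ is a central density.

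*Approximating $P$.* Partition $G$ into relatively compact Borel subsets $V_1,V_2,\dots$ of open bisections. For self-adjoint $l\in L$ put $l_j=\Sigma(1_{V_j}l_+)\in Z_0$. Then $l\le\sup_jl_j$, so
$$\nu(P(l))\le\lim_n\nu\big(\max_{j\le n}l_j\big).$$
For suitable orthogonal projections $z_j\in Z_0$, this maximum equals $\sum_{j\le n}z_j\Sigma(1_{V_j}l)$. Approximating each $1_{V_j}$ in $L^1(\nu\circ\Sigma)$ by kernels gives
$$\nu(P(l))\le\sup_{\zeta\in\mathcal K}\nu(P_\zeta(l)).$$
By Hahn–Banach there is a net $(\zeta_i)$ in $\mathcal K$ with $\nu\circ P_{\zeta_i}\to\nu\circ P$ pointwise on $L$. The maps $P_{\zeta_i}$ and $P$ are $Z_0$-linear contractions, so $P_{\zeta_i}(l)\to P(l)$ weak\* for every $l\in L$.

*Approximate invariance.* For $a\in C_c(O,\mathcal A)$, with $O$ an open bisection, choose $u\in C_c(O,[0,1])$ equal to $1$ on $\operatorname{supp}a$. Put
$$d_a(\zeta)=u\cdot\zeta-(\Sigma u\circ r)\zeta.$$
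Given $l\in L$, let $l'(h)=\alpha_g^{-1}(l(gh))$ if $g\in O$ and $s(g)=r(h)$, and let $l'(h)=0$ if there is no such $g$. Then $u\cdot l'=(\Sigma u\circ r)l$. By equivariance,
$$\Sigma\big(d_a(\zeta_i)l\big)=u\cdot P_{\zeta_i}(l')-(\Sigma u)P_{\zeta_i}(l)\ \longrightarrow\ u\cdot P(l')-(\Sigma u)P(l)=0\quad\text{weak*}.$$
Thus $d_a(\zeta_i)\to0$ weakly in $L^1(L,\nu\circ\Sigma)$.

Given a finite set $S$, Mazur's theorem lets us pass to convex combinations for which $\nu(1-\Sigma\zeta_i)\to0$ and $\nu(\Sigma|d_a(\zeta_i)|)\to0$ for all $a\in S$. The nets $1-\Sigma\zeta_i$ and $\Sigma|d_a(\zeta_i)|$ are bounded and positive, so they tend to $0$ weak\*.

In the chosen representation, $az=(u\cdot z)a$ for $z\in Z_0$. Hence, for an $a$-matched pair,
$$P_\zeta(\psi)a-aP_\zeta(\psi')=-\Sigma\big(\psi\,d_a(\zeta)\big)\,a$$
holds in that representation. By (2.1),
$$\partial_{a,\omega}(P_{\zeta_i})\le\omega\big(|a|\,\theta_a(\Sigma|d_a(\zeta_i)|)\big)\to0.$$
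Also $\omega(1-P_{\zeta_i}(1))\to0$. So (6) holds, and Theorem 2 gives the AP. ∎

**Scope.** The Hausdorff assumption is used for the expectation $E$ and in Lemma 6.2. We make no claim about non-Hausdorff groupoids or Fell bundles over general inverse semigroups.

## References

- [ABF] F. Abadie, A. Buss, D. Ferraro, *Amenability and approximation properties for partial actions and Fell bundles*, arXiv:1907.03803.
- [ADR] C. Anantharaman-Delaroche, J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, 2000.
- [BC] E. Bédos, R. Conti, *Positive definiteness and Fell bundles over discrete groups*, preprint.
- [BO] N. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, 2008.
- [BEW] A. Buss, S. Echterhoff, R. Willett, *Amenability and weak containment for actions of locally compact groups on C\*-algebras*, Mem. Amer. Math. Soc. 301 (2024).
- [BF] A. Buss, D. Ferraro, *Characterizations of amenability for noncommutative dynamical systems and Fell bundles*, arXiv:2510.15581.
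- [BFS] A. Buss, D. Ferraro, C. F. Sehnem, *Nuclearity for partial crossed products by exact discrete groups*, arXiv:2011.06686.
- [BKMS] A. Buss, B. Kwaśniewski, A. McKee, A. Skalski, *Fourier–Stieltjes category for twisted groupoid actions*, arXiv:2405.15653.
- [BM] A. Buss, D. Martínez, *Approximation properties of Fell bundles over inverse semigroups and non-Hausdorff groupoids*, Adv. Math. 431 (2023), 109251.
- [K1] J. Kranz, *Amenability for actions of étale groupoids on C\*-algebras and Fell bundles*, Trans. Amer. Math. Soc. 376 (2023), 5089–5121.
- [K2] J. Kranz, *Topological and measurewise amenability for locally compact groupoids*, arXiv:2611.10010.
- [OS] N. Ozawa, Y. Suzuki, *On characterizations of amenable C\*-dynamical systems and new examples*, Selecta Math. 27 (2021).
- [SW] A. Sims, D. P. Williams, *An equivalence theorem for reduced Fell bundle C\*-algebras*, New York J. Math. 19 (2013), 159–178.
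- [S] Y. Suzuki, *Simple equivariant C\*-algebras whose full and reduced crossed products coincide*, J. Noncommut. Geom. 13 (2019), 1577–1585.
- [T] T. Takeishi, *On nuclearity of C\*-algebras of Fell bundles over étale groupoids*, Publ. Res. Inst. Math. Sci. 50 (2014), 251–268.
- [W] R. Willett, *A non-amenable groupoid whose maximal and reduced C\*-algebras are the same*, Münster J. Math. 8 (2015), 241–252.
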